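\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cSD}{\mathcal{SD}}
\newcommand{\cSV}{\mathcal{SV}}
\newcommand{\cDV}{\mathcal{DV}}
\newcommand{\cF}{\mathcal{FFV}}
\newcommand{\fine}{\mathcal{FV}}
\newcommand{\proj}{\mathcal{PV}}
\newcommand{\haus}{\mathcal{HT}}

\title{Separation of Points in Diffeological Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Christensen and Wu
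that orders the main classes of diffeological vector spaces by inclusion.
The key observation is that the derivative of a smooth function at a point is
a smooth linear functional, whatever the vector space diffeology.
It reduces the hardest inclusion to linear algebra.
We also replace the two difficult counterexamples by elementary diffeologies
on the space of polynomials.
The same arguments decide whether the two containments left open in that work
are proper.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeology describes a smooth structure on a set by saying which
parametrized families of points are smooth.
A vector space with a diffeology compatible with its operations is a
diffeological vector space.
This notion covers the function spaces of global analysis, but it also allows
singular behaviour, even in dimension one, so it is useful to know how the
conditions that exclude such behaviour are related.

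Fine diffeological vector spaces are treated by Iglesias-Zemmour in~\cite{I},
and projective ones were introduced by Wu in~\cite{Wu}.
Christensen and Wu~\cite{CW} compared these with four further classes.
We keep their notation, and refer to Section~\ref{se:background} for the basic
terminology.
A diffeological vector space $V$ belongs to
\begin{itemize}
\item $\fine$ if it is \dfn{fine}, that is, no smaller diffeology makes it a
  diffeological vector space;
\item $\proj$ if it is \dfn{projective}, that is, every smooth linear map
  $V \to W_2$ lifts along every linear subduction $W_1 \to W_2$ to a smooth
  linear map $V \to W_1$;
\item $\cSV$ if the smooth linear functionals $V \to \R$ separate its points;
\item $\cSD$ if the smooth functions $V \to \R$ separate its points;
\item $\cF$ if each of its finite-dimensional subspaces is fine;
\item $\haus$ if its $D$-topology is Hausdorff.
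\end{itemize}
Throughout, $\subset$ denotes proper containment.
Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem~1.1]{CW}}]\label{thm:main}
The six classes satisfy
\[
  \fine \subset \proj \subset \cSV \subseteq \cSD \subset \cF
  \quad\text{and}\quad
  \cSD \subset \haus .
\]
Moreover, $\haus \nsubseteq \cF$ and $\cF \nsubseteq \haus$.
\end{thm}

It is left open in~\cite{CW} whether the containments $\cSV \subseteq \cSD$
and $\cSD \subseteq \cF \cap \haus$ are proper.
Our method answers both questions, to our knowledge for the first time.

\begin{thm}\label{thm:extra}
We have $\cSV = \cSD$ and $\cSD \subset \cF \cap \haus$.
\end{thm}

The hardest step in~\cite{CW} is $\cSD \subseteq \cF$.
There, Boman's theorem and the special curve lemma produce a non-smooth curve
among the plots, and three cases are considered according to its continuity and
growth, using the inverse function theorem and an extension of the special
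curve lemma.
Shi and Yu~\cite{SY} proved a more general statement in one variable, by a
Baire category argument.
We do not need to analyze a non-smooth plot at all.
If $f$ is a smooth function and $p$ is any plot, then $f(a + t\,p(u))$ is smooth
in $(t,u)$, and differentiating in $t$ shows that the derivative of $f$ at $a$
is a smooth linear functional.
The mean value theorem then gives $\cSD = \cSV$, and $\cSV \subseteq \cF$ is
linear algebra.

The other substantial steps also become shorter.
In~\cite{CW}, the containment $\proj \subset \cSV$ rests on two results
of~\cite{Wu}: a structure theorem for projective spaces, and an example that
uses Borel's theorem with parameters.
We use one direct argument, Proposition~\ref{prop:PV}, to get both the inclusion
and an obstruction to projectivity.
The non-Hausdorff space in $\cF$ is obtained in~\cite{CW} from a highly
discontinuous bijection of $\R$ and a study of cancellation among the terms of a
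plot.
Ours is $\R[x]$, with the plots whose values at large integers vary smoothly,
and it fails to be Hausdorff because of Lagrange interpolation.

Theorem~\ref{thm:main} is proved in Section~\ref{se:dvs}.
No result of~\cite{CW} or~\cite{Wu} is assumed.
Beyond calculus and partitions of unity, we use only Baire's theorem, in the
form that a Fr\'echet space is not a countable union of closed hyperplanes.
In Section~\ref{se:applications} we finish the proof of Theorem~\ref{thm:extra}
and recover the other two theorems stated in the introduction of~\cite{CW}.

Several ingredients come from earlier work.
Lemma~\ref{le:derivative} is familiar for locally convex spaces
\cite[Theorem~3.18]{KM}; the point here is that it needs no topology.
Gradients of smooth functions already appear in the first of the three cases
in~\cite[Section~5]{CW}, in an argument due to Chengjie Yu, although they are
not shown there to be smooth functionals.
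Proposition~\ref{prop:FV} is due to Wu~\cite[Corollaries~6.3 and~6.4]{Wu}, and
the space $W$ in Proposition~\ref{prop:PV} is a variant of his construction of
enough projectives.
Proposition~\ref{prop:SV} and Example~\ref{ex:continuous} are in~\cite{CW},
where the inclusion $\cSV \subseteq \cF$ is credited to a suggestion of Karshon.
Finally, Lemma~\ref{le:curve} is an easy relative of the special curve lemma
\cite[2.8]{KM}.
For the countable product of lines, which is the model for our space $V_1$,
similar arguments appear in~\cite[Example~4.3]{Wu}
and~\cite[Proposition~3.2]{T}.

\section{Background and conventions}\label{se:background}

We collect here the definitions and the two elementary facts that we need.
The book~\cite{I} is a general reference.

\begin{de}[\cite{So}]
A \dfn{diffeology} on a set $X$ is a collection of functions $U \to X$, called
\dfn{plots}, with $U$ ranging over the open subsets of Euclidean spaces.
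It must contain the constant functions, be closed under precomposition with
smooth maps, and contain every function that is locally a plot.
\end{de}

A map is \dfn{smooth} if it carries plots to plots.
A smooth map is a \dfn{subduction} if every plot of its codomain lifts locally
to plots of its domain.
The \dfn{$D$-topology} consists of the sets whose preimages under all plots are
open.
Smooth maps are continuous for this topology.

\begin{de}
A \dfn{vector space diffeology} on a real vector space $V$ is a diffeology such
that $p+q$ and $\alpha p$ are plots whenever $p, q : U \to V$ are plots and
$\alpha : U \to \R$ is smooth.
With such a diffeology, $V$ is a \dfn{diffeological vector space}.
\end{de}

Given linear maps $h_i$ from a vector space $W$ to diffeological vector spaces,
the functions $q : U \to W$ for which every $h_i \circ q$ is a plot form a
vector space diffeology, the \dfn{pullback} along the $h_i$.
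In particular, vector space diffeologies on $W$ are closed under intersection.
So any set of functions $U \to W$ \dfn{generates} a smallest vector space
diffeology, and the empty set generates the fine one.

\begin{lem}\label{le:basic}\
\begin{enumerate}
\item Suppose that the vector space diffeology of $W$ is generated by a set $G$.
  A linear map from $W$ to a diffeological vector space is smooth if it carries
  the members of $G$ to plots.
\item A finite-dimensional diffeological vector space is fine if and only if all
  of its plots are smooth in the usual sense.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the pullback along the map contains $G$, and hence contains the
diffeology of $W$.
For (2), choose a basis $e_1, \ldots, e_n$.
The functions $\sum_i \alpha_i e_i$ with smooth coefficients $\alpha_i$ form a
vector space diffeology, and belong to every other one.
\end{proof}

\noindent\textbf{Conventions}
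\smallskip

Unless we say otherwise, $\R$ has its usual smooth maps as plots.
The plots of a linear subspace are the plots of the ambient space that take
values in it.
In a vector space with basis a set $X$, the basis vector corresponding to
$y \in X$ is written $[y]$.

\section{Diffeological vector spaces}\label{se:dvs}

We go through the classes in the order in which they occur in
Theorem~\ref{thm:main}, and then give the two remaining counterexamples.

\subsection{Fine and projective diffeological vector spaces}

\begin{prop}\label{prop:FV}
Every fine diffeological vector space is projective, but not conversely.
\end{prop}

\begin{proof}
Let $\pi : W_1 \to W_2$ be a linear subduction.
Since $\pi$ is surjective, any linear map $V \to W_2$ has a linear lift.
If $V$ is fine, this lift is smooth by Lemma~\ref{le:basic}(1).

Now let $F$ be the vector space with basis $\R$, with the vector space
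diffeology generated by $\delta : t \mapsto [t]$.
The linear functional giving the coefficient of $[0]$ is discontinuous along
$\delta$, so $F$ is not fine, by Lemma~\ref{le:basic}(1).
Let $g : F \to W_2$ be smooth and linear.
The plot $g \circ \delta$ lifts to plots $q_i$ over an open cover of $\R$.
If $\{\rho_i\}$ is a smooth partition of unity subordinate to this cover, then
the locally finite sum $q = \sum_i \rho_i q_i$ is a plot of $W_1$ with
$\pi \circ q = g \circ \delta$.
The linear map $[t] \mapsto q(t)$ lifts $g$, and is smooth by
Lemma~\ref{le:basic}(1).
So $F$ is projective.
\end{proof}

To obtain $\proj \subseteq \cSV$, it would be enough to treat a single vector in
the next result.
Allowing a sequence will show that the inclusion is proper.

\begin{prop}\label{prop:PV}
Let $v_1, v_2, \ldots$ be non-zero vectors in a projective diffeological vector
space $V$.
Then some smooth linear functional on $V$ vanishes at none of them.
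In particular, $\proj \subseteq \cSV$.
\end{prop}

\begin{proof}
Let $W$ be the vector space with basis the pairs $(p,u)$, where
$p : U_p \to V$ is a plot and $u \in U_p$.
Define linear maps $\pi : W \to V$ and $\ell_f : W \to \R$, for
$f = (f_p) \in \prod_p C^\infty(U_p,\R)$, by
\[
  \pi[p,u] = p(u) \quad\text{and}\quad \ell_f[p,u] = f_p(u) .
\]
Give $W$ the pullback diffeology along $\pi$ and all of the $\ell_f$.
Each plot $p$ of $V$ lifts to the plot $u \mapsto [p,u]$ of $W$, so $\pi$ is a
subduction.
As $V$ is projective, $\pi$ has a smooth linear section $s$.

The non-zero vectors $s(v_n)$ involve only a countable set $P$ of plots.
The families $f$ with $f_p = 0$ for $p \notin P$ form the Fr\'echet space
$\prod_{p \in P} C^\infty(U_p,\R)$.
On this space, $f \mapsto \ell_f(s(v_n))$ is a non-trivial linear combination of
evaluations at finitely many distinct points.
It is therefore continuous, and a bump function shows that it is non-zero.
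By Baire's theorem, some $f$ lies in none of the kernels, and then
$\ell_f \circ s$ is the required functional.
\end{proof}

\subsection{Separation of points}

The following lemma is the key to the proof.

\begin{lem}\label{le:derivative}
Let $V$ be a diffeological vector space, let $f : V \to \R$ be smooth, and let
$a \in V$.
Then
\[
  d_a f(v) := \frac{d}{dt}\Big|_{t=0} f(a+tv)
\]
defines a smooth linear functional on $V$.
\end{lem}

\begin{proof}
For $v, w \in V$, the function $g(s,t) = f(a+sv+tw)$ is smooth on $\R^2$, being
the composite of $f$ with a plot.
So $d_a f$ is defined, and the chain rule gives
\[
  d_a f(\lambda v + \mu w)
  = \lambda\, \partial_1 g(0,0) + \mu\, \partial_2 g(0,0)
  = \lambda\, d_a f(v) + \mu\, d_a f(w) .
\]
If $p : U \to V$ is a plot, then so is $(t,u) \mapsto a + t\,p(u)$.
Thus $G(t,u) = f(a + t\,p(u))$ is smooth on $\R \times U$, and so
$d_a f(p(u)) = \partial_t G(0,u)$ is smooth in $u$.
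\end{proof}

\begin{thm}\label{thm:SD=SV}
Two points of a diffeological vector space that are separated by a smooth
function are separated by a smooth linear functional.
Hence $\cSV = \cSD$.
\end{thm}

\begin{proof}
Suppose that $f$ is smooth and $f(a) \neq f(b)$.
The mean value theorem for $t \mapsto f(a + t(b-a))$ gives a point $c$ on the
segment from $a$ to $b$ with $d_c f(b-a) = f(b) - f(a) \neq 0$.
By Lemma~\ref{le:derivative}, $d_c f$ is smooth and linear.
\end{proof}

\begin{prop}\label{prop:SV}
We have $\cSV \subseteq \cF \cap \haus$.
\end{prop}

\begin{proof}
Let $V$ be in $\cSV$.
Its points are separated by $D$-continuous real functions, so it is Hausdorff.
Let $W \subseteq V$ be a finite-dimensional subspace.
The restrictions to $W$ of the smooth linear functionals on $V$ form a subspace
of the dual $W^*$ with zero annihilator, so they make up all of $W^*$.
Thus every plot of $W$ has smooth coordinates, and $W$ is fine by
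Lemma~\ref{le:basic}(2).
\end{proof}

\begin{ex}\label{ex:continuous}
Take all continuous functions $U \to \R$ as the plots of $\R$.
This is a vector space diffeology.
It is in $\haus$, because open intervals are $D$-open.
It is not in $\cF$, because $t \mapsto |t|$ is a plot.
\end{ex}

\subsection{Diffeologies on the space of polynomials}

For an integer $k \geq 1$, let $V_k$ be $\R[x]$ with the pullback diffeology
along the evaluations at $k, k+1, k+2, \ldots$.
That is, $p : U \to V_k$ is a plot when $u \mapsto p(u)(j)$ is smooth for every
integer $j \geq k$.
A non-zero polynomial has finitely many roots, so $V_k$ is in $\cSV$.

These diffeologies increase with $k$.
Hence the functions that are, near each point, plots of some $V_k$ form a vector
space diffeology on $\R[x]$.
We call the resulting space $V_\infty$.

For $m \geq k$, write $I(k,m)$ for the subspace of polynomials that vanish at
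$k, k+1, \ldots, m$.

\begin{lem}\label{le:curve}
Fix an integer $k \geq 1$.
\begin{enumerate}
\item Let $v_m \in I(k,m)$ for $m \geq k$, and let $t_k > t_{k+1} > \cdots$
  converge to $0$.
  Then there is a plot $c : \R \to V_k$ with $c(0) = 0$ and $c(t_m) = v_m$ for
  all $m \geq k$.
\item Every $D$-open subset $A$ of $V_k$ that contains $a$ also contains
  $a + I(k,m)$ for some $m \geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose smooth functions $\phi_m : \R \to [0,1]$ with disjoint supports in
$(0,\infty)$ and with $\phi_m(t_m) = 1$.
Put
\begin{equation}\label{eq:curve}
  c(t) = \sum_{m \geq k} \phi_m(t)\, v_m , \tag{$\dagger$}
\end{equation}
where for each $t$ at most one term is non-zero.
For an integer $j \geq k$, we have $v_m(j) = 0$ whenever $m \geq j$.
So $t \mapsto c(t)(j)$ is a finite sum of smooth functions, and $c$ is a plot.

(2) Otherwise, choose $v_m \in I(k,m)$ with $a + v_m \notin A$ for each
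$m \geq k$, and apply~(1) with $t_m = 1/m$.
The preimage of $A$ under the plot $a + c$ contains $0$ but none of the points
$1/m$, so it is not open.
\end{proof}

\begin{prop}\label{prop:V1}
The space $V_1$ is in $\cSV$, but is not projective.
\end{prop}

\begin{proof}
Let $\ell$ be a smooth linear functional on $V_1$.
By Lemma~\ref{le:curve}(2), the $D$-open set $\{ |\ell| < 1 \}$ contains some
$I(1,m)$.
Being bounded on this subspace, $\ell$ is zero on it.
So every smooth linear functional vanishes at one of the non-zero polynomials
$(x-1)(x-2)\cdots(x-m)$, $m \geq 1$.
By Proposition~\ref{prop:PV}, $V_1$ is not projective.
\end{proof}

\begin{prop}\label{prop:Vinfty}
The space $V_\infty$ is in $\cF$, but is not Hausdorff.
\end{prop}

\begin{proof}
A plot of $V_\infty$ with values in a finite-dimensional subspace is locally a
plot of some $V_k$.
Each $V_k$ is in $\cF$ by Proposition~\ref{prop:SV}, so the plot is smooth in
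the usual sense.
Thus $V_\infty$ is in $\cF$.

Let $A$ and $B$ be $D$-open subsets of $V_\infty$, with $a \in A$ and $b \in B$.
Both are $D$-open in every $V_k$.
Applying Lemma~\ref{le:curve}(2) first in $V_1$ and then in $V_{m+1}$, we find
$m < n$ with
\[
  a + I(1,m) \subseteq A \quad\text{and}\quad b + I(m+1,n) \subseteq B .
\]
By Lagrange interpolation, some polynomial agrees with $a$ at $1, \ldots, m$ and
with $b$ at $m+1, \ldots, n$.
It lies in $A \cap B$.
So any two non-empty $D$-open sets meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:FV} gives $\fine \subset \proj$, and
Propositions~\ref{prop:PV} and~\ref{prop:V1} give $\proj \subset \cSV$.
By Theorem~\ref{thm:SD=SV} and Proposition~\ref{prop:SV},
$\cSV = \cSD \subseteq \cF \cap \haus$.
Example~\ref{ex:continuous} and Proposition~\ref{prop:Vinfty} show that
$\haus \nsubseteq \cF$ and $\cF \nsubseteq \haus$.
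It follows that $\cSD$ is equal to neither $\haus$ nor $\cF$.
\end{proof}

\section{Some applications}\label{se:applications}

A small change to $V_\infty$ completes the proof of Theorem~\ref{thm:extra},
whose first assertion is Theorem~\ref{thm:SD=SV}.

\begin{prop}
There is a non-zero space in $\cF \cap \haus$ on which every smooth real-valued
function is constant.
\end{prop}

\begin{proof}
Fix any norm on $\R[x]$.
Let $H$ be $\R[x]$ with those plots of $V_\infty$ that are continuous for this
norm.
This is an intersection of two vector space diffeologies.
The space $H$ is in $\cF$ because $V_\infty$ is, and it is Hausdorff because
open balls are $D$-open.
By Theorem~\ref{thm:SD=SV}, it remains to show that every smooth linear
functional $\ell$ on $H$ is zero.

We claim that for each $k \geq 1$, $\ell$ vanishes on some $I(k,m)$.
If not, choose $v_m \in I(k,m)$ for each $m \geq k$, scaled so that
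$\|v_m\| \leq 1/m$ and $\ell(v_m) > 0$.
Choose $t_m$ strictly decreasing to $0$ with $t_m \leq \ell(v_m)/m$.
The series~\eqref{eq:curve} converges uniformly in norm, since its terms have
disjoint supports and $\|v_m\| \to 0$.
Hence $c$ is a plot of $H$.
But $\ell(c(0)) = 0$ and $\ell(c(t_m))/t_m \geq m$, so $\ell \circ c$ is not
differentiable at $0$.
This proves the claim.

Thus $\ell$ vanishes on $I(1,m)$ and on $I(m+1,n)$ for some $m < n$.
By Lagrange interpolation, the sum of these two subspaces is $\R[x]$.
\end{proof}

As in~\cite{CW}, let $\cDV$ consist of the diffeological vector spaces in which
a function $p$ is a plot as soon as $\ell \circ p$ is smooth for all smooth
linear functionals $\ell$.

\begin{cor}[{\cite[Theorems~1.2 and~1.3]{CW}}]\
\begin{enumerate}
\item The classes $\fine$, $\proj$, $\cSV$, $\cSD$ and $\cF$ have the same
  finite-dimensional members.
\item The classes $\cSV$, $\cSD$, $\cF$ and $\haus$ have the same intersection
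  with $\cDV$.
\end{enumerate}
\end{cor}

\begin{proof}
A finite-dimensional member of $\cF$ is fine, so (1) follows from
Theorem~\ref{thm:main}.
For~(2), it is enough to show that a space $V$ in $\cDV$ but not in $\cSV$ lies
in neither $\cF$ nor $\haus$.
Some $v \neq 0$ in $V$ is annihilated by all smooth linear functionals.
The function $\R \to V$ sending $0$ to $v$ and every other point to $0$ is then
a plot.
It shows that the line $\R v$ is not fine, and that every $D$-open set
containing $v$ contains $0$.
\end{proof}

\end{document}
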